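\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newenvironment{pf}{\par\noindent{\it Proof\/}: }{\hfill$\Box$\par\medskip}
\renewcommand{\labelenumi}{{\rm\arabic{enumi})}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\def\fa{\mathfrak a}\def\fc{\mathfrak c}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fl{\mathfrak l}
\def\fn{\mathfrak n}\def\fq{\mathfrak q}\def\bn{\bar{\mathfrak n}}
\def\bD{\mathbf D}\def\bH{\mathbf H}\def\bK{\mathbf K}
\def\cD{\mathcal D}\def\cF{\mathcal F}\def\cJ{\mathcal J}
\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Ad{\operatorname{Ad}}\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}\def\diag{\operatorname{diag}}
\def\SL{\mathrm{SL}}\def\GL{\mathrm{GL}}
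\def\SU{\mathrm{SU}}\def\SO{\mathrm{SO}}

\begin{document}
\title{Reflection Symmetry and Highest Weight\\ Representations of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G/H$ be an irreducible non-compactly causal symmetric space. Jorgensen and \'Olafsson showed that reflection positivity turns scalar complementary series of $G$ into unitary highest weight representations of the dual group $G^c$. We give a necessary and sufficient condition for an {\em arbitrary} unitary highest weight representation to be the dual of {\em some} unitary representation of $G$. It holds for every invariant cone, and the support in $\widehat G$ may be prescribed. The condition says that the lowest $K^c$-type lies in a spectral hull of the Jacquet modules of the unitary dual. We also identify all duals of each representation of finite length. For the minimal cone, we deduce that every unitary highest weight representation of $\SU(p,q)$ comes from $\SL(p+q,\R)$. For split groups and for Cayley type, the whole unitary range is reached when the lowest $K^c$-type is generic. For a vector-valued family attached to $\SL(n+1,\C)$ we compute the point where the duals stop. It lies inside the unitary range, and it is irrational already for $\SL(3,\C)$.
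\end{abstract}

\section{Introduction}

Let $G/H$ be an irreducible non-compactly causal symmetric space with involution $\tau$, and write $\fg=\fh\oplus\fq$. Let $S=H\exp C$ be the semigroup of an invariant cone $C\subset\fq$. A unitary representation $(\pi,\bH)$ of $G$ is {\em reflection positive} if it comes with
\begin{itemize}
\item[i)] a unitary involution $J$ such that $J\pi(g)J=\pi(\tau(g))$, and
\item[ii)] a closed $S$-invariant subspace $\bK_0$ on which $\ip{v}{Jv}\ge0$.
\end{itemize}
The form in (ii) defines a Hilbert space $\bK$. By the L\"uscher-Mack theorem \cite{LM75}, $\bK$ carries a unitary representation $\pi^c$ of the simply connected group $G^c$ with Lie algebra $\fh\oplus i\fq$. We call $\pi^c$ a {\em dual} of $\pi$. In the language of \cite{NO15,NO18}, $\pi$ is a euclidean realization of $\pi^c$.

The main theorem of Jorgensen and \'Olafsson \cite[\S5]{JO98} treats the scalar complementary series, with one choice of $\bK_0$ and with the minimal cone. It identifies $\pi^c$ as a highest weight representation with one-dimensional lowest $K^c$-type. We remove these restrictions and characterize the highest weight representations which are duals.

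The idea can be seen for $G=\SL(2,\R)$. The representation $\rho_\lambda$ of $G^c$ with kernel $(1-z\bar w)^{-\lambda}$, $\lambda>0$, is determined by the character $e^{-\lambda t/2}$ of the diagonal group. For $\lambda<1$ this character is an asymptotic exponent of a complementary series, and this is the case in \cite{JO98}. The unitary principal series supply the exponents on the line $\Re\lambda=1$. Since $S$ contains only the half-line $t\ge0$, the natural test functions are the Laplace transforms
\[\hat\varphi(\lambda)=\int_0^\infty\varphi(t)e^{-\lambda t/2}\,dt\,.\]
By the maximum principle, $|\hat\varphi(\lambda)|\le\sup_{s\in\R}|\hat\varphi(1+is)|$ for $\lambda\ge1$. We shall see that this inequality is enough to make $\rho_\lambda$ a dual.

In general the diagonal group is replaced by the Levi factor $L$ of a maximal parabolic subgroup, and the character by a finite-dimensional $L$-module $F$. The exponents are replaced by the Jacquet modules of the irreducible unitary representations. Our main result, the Realization Theorem \ref{Main}, says that $\rho_F$ is a dual {\em if and only if} the spectral radius of every test function on $F$ is at most the supremum of its spectral radii on these modules.

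The criterion refers to $\widehat G$, so it is not a table of highest weights, and we do not obtain such a table for all groups. It can, however, be evaluated in both directions. For the minimal cone we prove the following.
\begin{enumerate}
\item If the highest restricted root has multiplicity one, then every unitary highest weight representation with generic lowest $K^c$-type $F$ is a dual (Theorem \ref{Generic}). This covers the split groups and the spaces of Cayley type.
\item Every unitary highest weight representation of $\SU(p,q)$, singular or not, is a dual (Theorem \ref{Supq}).
\item For $\SL(n+1,\C)$ there is a family in which the duals are cut out by an explicit inequality of degree $n$ (Theorem \ref{Complex}). For $\SL(3,\C)$ the family depends on an integer $k\ge2$ and a real number $z<\frac12$. All its members are unitary, and the duals are those with
\[z\le\tfrac12\bigl(k-\sqrt{k^2-1}\bigr)\,.\]
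\end{enumerate}
So the set of duals cannot be described by finitely many linear inequalities in the highest weight.

The subject goes back to Schrader \cite{Sch86}, and Enright \cite{En83} found a related algebraic correspondence. The scalar complementary series were studied further in \cite{JO00,NO14}, and the second of these papers points out that the vector-valued case had not been treated. M\"ollers, \'Olafsson and {\O}rsted \cite{MOO17} settled the positivity of the reflected form for the scalar degenerate principal series and all open $H$-orbits. They reach the whole Wallach set, but their representation of $G$ is in general not unitary. Standard subspaces are another source of reflection positive representations \cite{NOO20}.

Our methods draw on the asymptotic theory of Harish-Chandra, Casselman and Wallach \cite{CM82,Wa92}; see \cite{DKS22} for uniform estimates of a related kind. The form in Section \ref{Finite} is a version of Casselman's pairing \cite{HS83,YD19}. The passage from a norm inequality to a representation is in the spirit of Arveson \cite{Ar69}. The iterated Schwarz inequality and the sum $\pi\oplus(\pi\circ\tau)$ are used as in \cite[\S\S3, 6]{JO98}.

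\section{Preliminaries}

The setting is that of \cite[\S5]{JO98}, and \cite{HO97} is our reference for the structure theory. Thus $G$ is connected, simple, and contained in its simply connected complexification. We take $H=G^\tau_o$. The cone-generating element $X^0\in\fq$ has the eigenspaces $\bn,\fl,\fn$ in $\fg$, for the eigenvalues $-1,0,1$. Let $\bar N,L,N$ be the analytic subgroups, and put $a_t=\exp tX^0$. The group $K_L=H\cap K$ is maximal compact in $L$, and $\fl_\C=\fk^c_\C$.

Let $\fa_q\subset\fq$ be a maximal split abelian subspace containing $X^0$. Its positive roots are $\Delta_0^+\cup\Delta_+$, where $\Delta_+$ belongs to $\fn$ and $\Delta_0^+$ to $\fl$. Let $N_{\min}$ be the corresponding nilpotent group, and let $W_0$ be the Weyl group of $\Delta_0$. We write $g^\sharp=\tau(g)^{-1}$. The same sign denotes the induced conjugate linear anti-involutions of $U(\fg)$ and $C_c^\infty(G)$.

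Let $C\ni X^0$ be any closed, pointed, generating, $H$-invariant convex cone in $\fq$. Put $\fc=C\cap\fa_q$, $S_L=S\cap L=K_L\exp(\fc)K_L$ and $S_L^o=S^o\cap L$. We use three known facts.
\begin{itemize}
\item[F1)] The cone $\fc$ is $W_0$-invariant and contains $\fc_{\min}=\sum_{\alpha\in\Delta_+}\R_{\ge0}\,\alpha^\vee$, with equality for the minimal cone. The roots in $\Delta_+$ are nonnegative on $\fc$. Moreover $X^0\in\fc^o$ and $C^o=\Ad(H)\fc^o$.
\item[F2)] Write $g\in\bar NLN$ as $\exp Y(g)\,\ell(g)\exp Z(g)$. Then $S\subset\bar NLN$, and $Y$ and $Z$ are bounded on $S$. By $\SL(2,\R)$-reduction, $\ell(H)\subset S_L$.
\item[F3)] (Neeb's convexity theorem \cite{Ne94}.) Define $a_H(g)\in\fa_q$ by $g\in H\exp(a_H(g))N_{\min}$. For $X\in\fc$ and $h\in H$, the element $a_H(\exp(X)h)$ is defined and lies in $\operatorname{conv}(W_0X)+\fc_{\min}$.
\end{itemize}
By (F1), $S_L$ is contained in $L^+:=\{l\in L\mid\|\Ad(l)|_{\bn}\|\le1\}$.

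\begin{Lemma}\label{Deep}
If $Q\subset S^o$ is compact, there is an $\epsilon>0$ such that $\ell(Q^n)\subset a_{n\epsilon}S_L\subset S_L^o$ for all $n\ge1$.
\end{Lemma}

\begin{pf}
The open sets $\Ad(H)(\epsilon X^0+\fc^o)$ exhaust $C^o$. So $Q\subset H\exp(\epsilon X^0+\fc)H$ for some $\epsilon$, and (F3) gives $a_H(QH)\subset\epsilon X^0+\fc$. If $s'h\in h'\exp(X)N_{\min}$, then $a_H(ss'h)=a_H(sh')+X$. Hence $a_H(Q^nH)\subset n\epsilon X^0+\fc$.

Write $s\in Q^n$ as $s\in hlN$, with $h\in H$ and $l=k_1\exp(X)k_2$, where $k_i\in K_L$ and $X\in\fa_q$. Then $X=a_H(sk_2^{-1})$, so $l\in a_{n\epsilon}S_L$. Finally $\ell(s)=\ell(h)l$.
\end{pf}

Let $F$ be an irreducible finite-dimensional $L$-module, with $\fn$ acting by zero. Let $V(F)$ be the irreducible quotient of $U(\fg)\otimes_{U(\fl+\fn)}F$. We call $V(F)$ {\em unitary} if it has an inner product in which $u^\sharp$ is adjoint to $u$. Its completion $\bK_F$ then carries the unitary highest weight representation $\rho_F$ of $G^c$. The notation $\rho_F$ will always imply unitarity. A lowest $K^c$-type which does not integrate to $L$ cannot occur in a dual, because $K_L$ acts on $\bK$.

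Let $V$ be a sum of unitary modules $V(F)$, and let $\rho_V$ be the representation on its completion. For $x,y\in V$, $g\in\bar NLN$ and $s\in S$, put
\[\kappa_{y,x}(g)=\ip{e^{Y(g)^\sharp}y}{\ell(g)e^{Z(g)}x}\,,\qquad s\cdot x=e^{Y(s)}\ell(s)e^{Z(s)}x\,.\]
The first expression is a finite sum. The second converges in norm, and
\begin{equation}\label{Kernel}
\ip{s\cdot y}{s'\cdot x}=\kappa_{y,x}(s^\sharp s')\,,\qquad e^{d\rho_V(X)}(s\cdot x)=(\exp(X)s)\cdot x
\end{equation}
for $X\in\fh\cup\R_{\ge0}X^0$. For $x,y\in F$ these are the formulas for the reproducing kernel and the action in the holomorphic model \cite[Chap.~XII]{Ne00}. The general case follows by differentiation. We write $f\cdot x=\int f(s)\,s\cdot x\,ds$ for $f\in C_c^\infty(S^o)$.

If $\pi$ is reflection positive, let $\beta:\bK_0\to\bK$ be the canonical contraction, and let $\tilde\pi$ be the induced contractive representation of $S$. The generators of $\tilde\pi$ along $\fh$ and $C$ are those of $\pi^c$ \cite[\S4]{JO98}. Let $\bD$ be the span of $\pi(C_c^\infty(S^o))\bK_0$. It is dense in $\bK_0$ and stable under $U(\fg)$.

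\begin{Lemma}\label{Recog}
Let $\pi$ be reflection positive. Then the following hold:
\begin{enumerate}
\item $\beta(\bD)$ consists of smooth vectors for $\pi^c$, and $\beta(uv)=d\pi^c(u)\beta(v)$ for $v\in\bD$, $u\in U(\fg)$.
\item Let $U$ be an isometry of $\bK$ into the completion of $V$. Suppose that, for each $\eta$ in a total subset of $\bK$, there are $f$ and $x$ with $U\tilde\pi(s)\eta=(\delta_s*f)\cdot x$ for all $s\in S$. Then $U$ intertwines $\pi^c$ and $\rho_V$.
\end{enumerate}
\end{Lemma}

\begin{pf}
(1) For $X\in\fh\cup C$, the right derivative of $\tilde\pi(\exp tX)\beta(v)$ at $t=0$ is $\beta(Xv)$. So $\beta(\bD)$ is an invariant domain for the generators belonging to a basis of $\fg^c$. Such a domain consists of smooth vectors \cite{Go69}.

(2) By (\ref{Kernel}) and the spectral theorem, $U$ intertwines the actions of $\exp\fh$ and $\exp i\R X^0$. These generate $G^c$.
\end{pf}

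\section{A Basic Lemma on Asymptotics}

In this section $(\pi,\bH)$ is irreducible and unitary. Let $\bH^\infty\subset\bH\subset\bH^{-\infty}$ be the smooth and the distribution vectors. Let $\|\cdot\|_b$ be the Sobolev norm of order $b$, defined by a fixed basis of $\fg$. We write $\fn^j\subset U(\fg)$ for the span of the products of $j$ elements of $\fn$. For a finite set $\Gamma$ of $K_L$-types, $P_\Gamma$ is the projection onto the corresponding part $V[\Gamma]$ of a module $V$.

\begin{Def}{\rm
Let $\cJ^k(\pi)$ be the space of $K_L$-finite $x\in\bH^{-\infty}$ with $\fn^{k+1}x=0$. The {\em Jacquet module} of $\pi$ is $\cJ(\pi)=\bigcup_k\cJ^k(\pi)$.}
\end{Def}

An element $u\in U(\fg)$ has {\em degree} $j$ if $[X^0,u]=ju$. The algebra $U_0$ of elements of degree zero preserves each $\cJ^k$. It has the ideals
\[I_j=\bigoplus_{i\ge j}\bn^iU(\fl)\fn^i\,,\qquad I_0=U_0\,,\]
and $I_{k+1}$ annihilates $\cJ^k$.

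For $z$ in the center $Z(\fg)$ of $U(\fg)$, there is a unique $z_L\in Z(\fl)$ with $z-z_L\in I_1$. The algebra $Z(\fl)$ is finite over the image of $z\mapsto z_L$. So there is a monic polynomial $p$ with coefficients in $Z(\fg)$ such that $p(X^0)\in I_1$. For $\bar u\in\bn^j$ we have $p(X^0+j)\bar u=\bar up(X^0)$. By induction,
\begin{equation}\label{pm}
p_m(X^0):=\prod_{j=0}^{m}p(X^0+j)\in I_{m+1}\,.
\end{equation}
In particular $\cJ$ is the direct sum of the generalized eigenspaces $\cJ_\mu$ of $X^0$.

\begin{Lemma}\label{Dim}
For $x\in\cJ^k(\pi)[\Gamma]$, the dimension of $(U_0x)[\Gamma]$ is bounded in terms of $k$ and $\Gamma$ alone. Furthermore $P_\Gamma\pi(l)U_0x\subset U_0x$ for $l\in L$.
\end{Lemma}

\begin{pf}
Filter $U_0x$ by the spaces $I_jx$, $0\le j\le k+1$. Put
\[Y_j=U(\fl)\otimes_{U(\fk_L)}\bigl(\fn^j\otimes C(K_L)[\Gamma]\bigr)\,.\]
Then $I_jx/I_{j+1}x$ is a quotient of $\bn^j\otimes(Y_j/\sum z_LY_j)$, where $z$ runs through the kernel of the infinitesimal character. By a theorem of Harish-Chandra \cite[3.4.1]{Wa88}, each isotypic component of $Y_j$ is finitely generated over $Z(\fl)$, hence over $Z(\fg)$. The numbers of generators do not depend on $\pi$ or $x$. This proves the bound.

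Every $y\in U_0x$ is therefore $K_L$-finite and $Z(\fl)$-finite. So $l\mapsto\ip{w}{\pi(l)y}$ is analytic for $w\in\bH^\infty$, and it vanishes if $w\perp U_0x$. Thus $P_\Gamma\pi(l)y$ lies in the weak closure of the finite-dimensional space $(U_0x)[\Gamma]$.
\end{pf}

The essential point in the next lemma is that the constants do not depend on $\pi$.

\begin{Lemma}[Basic Lemma]\label{Basic}
There are a number $\sigma=\sigma(\pi)\in(0,1)$ and linear maps $T_\mu:\bH^\infty\to\bH^{-\infty}$, $\mu\in\C$, with the following properties. We put $T^m=\sum_{\Re\mu>-m-\sigma}T_\mu$.
\begin{enumerate}
\item $T_\mu=0$ unless $\Re\mu\le0$ and $\mu$ is a root of some $\pi(p_m)$. The values of $T_\mu$ are generalized $\mu$-eigenvectors of $X^0$. The map $T_\mu$ commutes with $L$, and $T_{\mu+j}u=uT_\mu$ if $u$ has degree $j$. In particular $T^m$ maps $K_L$-finite vectors into $\cJ^m$.
\item For each $m\ge0$ there are $A$ and $b$, independent of $\pi$, such that
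\[|\ip{w}{\pi(la_t)(v-T^mv)}|\le Ae^{-mt}\|w\|_b\|v\|_b\,,\qquad l\in L^+,\ t\ge0\,.\]
\item For $x\in\cJ_\nu$ and $f\in C_c^\infty(\bar NLN)$,
\[T_\mu\pi(f)x=\int f(g)\sum_{j-i=\mu-\nu}\frac{Y(g)^i\,\pi(\ell(g))\,Z(g)^jx}{i!\,j!}\,dg\,.\]
\item If $x\in\cJ$ and $m$ is large, then $x=T^mv$ for a $K_L$-finite $v\in\bH^\infty$. The functions $\ip{w}{\pi(l)x}$, $w\in\bH^\infty$, are bounded on $L^+$.
\end{enumerate}
\end{Lemma}

\begin{pf}
(1), (2) Put $\delta=1/(4\deg p)$. Choose $\sigma$ so that $\sigma+\Re\mu$ has distance at least $\delta$ from $\Z$ for every root $\mu$ of $\pi(p)$. Let $R=m+\sigma$ and $\phi(t)=\ip{w}{\pi(la_t)v}$. By (\ref{pm}), $p_m(X^0)=\sum\bar u_iu_i$ with $\bar u_i\in\bn^{m+1}$. Moving $\bar u_i$ to the left of $\pi(la_t)$, we get
\[|\pi(p_m)(d/dt)\,\phi(t)|\le Ae^{-Rt}\|w\|_b\|v\|_b\,.\]
Also $|\phi^{(j)}(0)|\le\|w\|\,\|(X^0)^jv\|$.

Consider an equation $h'-\mu h=g$ with $|g(t)|\le Be^{-Rt}$. If $\Re\mu\le-R-\delta$, then $|h(t)|\le(|h(0)|+B/\delta)e^{-Rt}$. If $\Re\mu\ge-R+\delta$, then the particular solution $-\int_t^\infty e^{\mu(t-s)}g(s)\,ds$ is bounded by $(B/\delta)e^{-Rt}$. Every root of $\pi(p_m)$ is of one of these two kinds. We remove first the linear factors of the first kind, and then those of the second kind. The result is an exponential polynomial $\phi_m$, annihilated by the product of the factors of the second kind, such that
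\[|\phi(t)-\phi_m(t)|\le A'e^{-Rt}\|w\|_b\|v\|_b\,.\]
Through the initial values, $A'$ depends polynomially on the size of the roots. The roots are bounded by $1+\sum|\pi(z_i)|$, where the $z_i$ are the coefficients of $p_m$. Since $|\pi(z_i)|\,\|v\|_b=\|z_iv\|_b$, this dependence is absorbed by increasing $b$.

The estimate determines $\phi_m$ uniquely. It also shows that $\phi_m$ is bounded for $t\ge0$ and depends continuously on $w$. For $l=1$, define $\ip{w}{T_\mu v}$ to be the value at $t=0$ of the $e^{\mu t}$-part of $\phi_m$, for $m$ large. Replacing $w$ by $\pi(la_t)^{-1}w$ shows that, for any $l$, this part is $\ip{w}{\pi(la_t)T_\mu v}$. This proves (2). The rules in (1) follow from uniqueness and from $\pi(a_t)u=e^{jt}u\pi(a_t)$.

(3) We have $\pi(\exp Z)x=\sum Z^jx/j!$, a finite sum. The vector $y=\pi(\ell)Z^jx$ is a generalized eigenvector for $\nu+j$, and
\[\pi(a_t)\pi(\exp Y)y=\pi(\exp e^{-t}Y)\pi(a_t)y\,.\]
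Pair this with $w$ and apply Taylor's formula in $e^{-t}$. The remainder is uniform on the support of $f$, and uniqueness gives (3).

(4) Let $x\in\cJ_\mu[\Gamma]$. By (3) and Lemma \ref{Dim}, the vectors $T_\mu P_\Gamma\pi(f)x$ form a subspace of the finite-dimensional space $(U_0x)[\Gamma]$. They tend to $x$ as $f$ runs through an approximate identity. Hence $x=T_\mu v$ for a $K_L$-finite $v$. Applying a polynomial in $X^0$ to $v$ removes the other terms of $T^mv$. The boundedness follows from (2) with $t=0$.
\end{pf}

Fix a Cartan subalgebra of $\fl_\C$ containing $\fa_q$, with a compatible order. Let $W$ be its Weyl group in $\fg_\C$, and let $\rho$ be half the sum of the positive roots. If $F$ has highest weight $\Lambda$, put $\xi_F=\Lambda+\rho$.

\begin{Def}{\rm
Let $k(F)$ be the largest $j\ge0$ such that $\xi_F+\eta\in W\xi_F$ for some weight $\eta$ of $\fn^j$.}
\end{Def}

This number is finite, since $j=\eta(X^0)$. If $F$ is twisted by the positive characters of $L$, then $k(F)=0$ outside a discrete set of twists.

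\begin{Lemma}\label{Kill}
For $m\ge k(F)$ there is a $u\in Z(\fg)Z(\fl)$ which acts on $F\subset V(F)$ by a nonzero scalar, and which maps $\cJ^m(\pi)$ into $\cJ^{k(F)}(\pi)$ for every $\pi$.
\end{Lemma}

\begin{pf}
We identify $Z(\fl)$ with the polynomials in $\xi$ that are invariant under the Weyl group of $\fl_\C$, so that it acts on $F$ by evaluation at $\xi_F$. The $z_L$ are then the $W$-invariant polynomials. Let $j>k(F)$. Choose $z\in Z(\fg)$ with $z_L(\xi_F+\eta)\ne z_L(\xi_F)$ for all weights $\eta$ of $\fn^j$. Then
\[u_j=\prod_\eta\bigl(z-z_L(\xi+\eta)\bigr)\in Z(\fg)Z(\fl)\]
is nonzero on $F$.

The action of $\fn^j$ embeds $\cJ^j/\cJ^{j-1}$ in the $\fl$-module $(\fn^j)^*\otimes\cJ^0$, and $z$ corresponds to $1\otimes z_L$. With this substitution, $u_j$ vanishes on $(\fn^j)^*\otimes Y$ for every $\fl$-module $Y$. This is Kostant's identity \cite{Ko75}. It is enough to check it on Verma modules with generic parameter $\xi_0$. In that case the tensor product is a direct sum of Verma modules with parameters $\xi_0-\eta$, and the claim is clear. So $u_j\cJ^j\subset\cJ^{j-1}$, and we take $u=u_{k(F)+1}\cdots u_m$.
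\end{pf}

\section{The Realization Theorem}

Let $\cD$ be the convolution algebra of all finite sums
\[\psi=\sum_i\varphi_i*u_i\,,\qquad u_i\in U_0\,,\quad\varphi_i\in C_c^\infty(S_L^o)\ \mbox{left $K_L$-finite}.\]
It acts on $F\subset V(F)$. By Lemma \ref{Dim} it acts on each $\cJ^k(\pi)$, and each $\psi$ is locally finite there. We write $r(\psi\mid V)$ for the supremum of the moduli of the eigenvalues of $\psi$ on $V$. On $F$ and on $\cJ^0(\pi)$ the ideal $I_1$ acts by zero, so there $\psi$ is simply a test function on $S_L^o$.

\begin{Thm}[Realization Theorem]\label{Main}
Let $\Pi\subset\widehat G$ be nonempty, closed and $\tau$-invariant, for instance $\Pi=\widehat G$. For every unitary highest weight representation $\rho_F$ the following are equivalent:
\begin{enumerate}
\item $\rho_F$ is a dual of a unitary representation with support in $\Pi$.
\item $\rho_F$ is a subrepresentation of such a dual.
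\item For $k=k(F)$ we have
\begin{equation}\label{Hull}
r(\psi\mid F)\le\sup_{\pi\in\Pi}r\bigl(\psi\mid\cJ^k(\pi)\bigr)\qquad\mbox{for all }\psi\in\cD\,.
\end{equation}
\item Condition {\rm(\ref{Hull})} holds for some $k\ge0$.
\end{enumerate}
\end{Thm}

We first need a bound for powers in $\cD$. Fix $k$, and let $D_1=1,D_2,\dots$ be a basis of $\bigoplus_{j\le k}\bn^j\fn^j$. Then $U_0=\bigoplus_iU(\fl)D_i\oplus I_{k+1}$. The ideal $\cD*I_{k+1}$ acts by zero on $F$ and on $\cJ^k$. Modulo this ideal, each $\psi$ has a unique {\em reduced form} $\sum\varphi_i*D_i$, whose support is contained in that of $\psi$. Put
\[|\psi|=\sum_i\|\varphi_i\|_{L^1}\,,\qquad\|\psi\|=\max_i|D_i*\psi|\,.\]
Then $|\psi'*\psi|\le|\psi'|\,\|\psi\|$, and therefore $|\psi^n|\le\|\psi\|^n$.

\begin{Lemma}\label{Crude}
Let $\psi$ be supported in $a_tS_L$. If $0\ne x\in\cJ^k(\pi)$ satisfies $\psi x=\lambda x$ and $X^0x=\mu x$, then $|\lambda|\le e^{t\Re\mu}\|\psi\|$.
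\end{Lemma}

\begin{pf}
Use the reduced form of $\psi^n$, and apply Lemma \ref{Basic}(4) to the vectors $D_ix$. This gives $\lambda^n\ip{w}{x}=O(e^{nt\Re\mu}\|\psi\|^n)$ for each $w\in\bH^\infty$.
\end{pf}

\noindent{\it Proof of Theorem \ref{Main}\/}: It is clear that (1) implies (2), and that (3) implies (4).

\medskip
(2) $\Rightarrow$ (3). Let $\bK_F\subset\bK$ and $k=k(F)$. Suppose that $\psi e=\lambda e$ with $0\ne e\in F$, and that $|\lambda|>r'>r$, where $r$ is the right side of (\ref{Hull}). Choose $\epsilon>0$ such that $\psi$ is supported in $a_\epsilon S_L$. Then choose $m\ge k$ with $e^{-m\epsilon}\|\psi\|<r'$. Let $u$ be as in Lemma \ref{Kill}, and let $u_F\ne0$ be its value on $F$. Let $\psi_n$ be the reduced form of $\psi^n$. It is supported in $a_{n\epsilon}S_L$.

The space $V_m=\sum_{j\le m}\bn^jF$ is finite-dimensional. So there is a $K_L$-finite $v\in\bD$ such that the projection of $\beta(v)$ onto $V_m$ is $e$. Choose $f\in C_c^\infty(S^o)$ such that $e'=\tilde\pi(f)^*e\in\bK_F$ is not orthogonal to $e$. The vector $w=\pi(f)^*\beta^*e$ is smooth, and $\ip{w}{v'}=\ip{e'}{\beta(v')}$ for $v'\in\bK_0$. We estimate
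\[x_n=\ip{w}{\pi(\psi_n)uv}\]
in two ways.

First we compute in $\bK_F$. The smooth vectors in $\bK_F\ominus V_m$ are stable under $U_0$, and $\|\tilde\pi(a_t)\|\le e^{-mt}$ on that subspace. By Lemma \ref{Recog}(1),
\begin{equation}\label{Lower}
x_n=u_F\ip{e'}{e}\,\lambda^n+O(r'^{\,n})\,.
\end{equation}

Next we write the representation generated by $v$ and $w$ as a direct integral of irreducible representations $\pi'\in\Pi$. The components $v',w'$ of $v,w$ are smooth almost everywhere, and all their Sobolev norms are square integrable. Let $\Gamma$ contain the $K_L$-types of $v$ and the left $K_L$-types of $\psi$. Then $x=uT^mv'$ lies in $\cJ^k(\pi')[\Gamma]$. Put $y_n=\ip{w'}{\psi^nx}$. As $T^m$ commutes with $U_0$, the Basic Lemma gives
\begin{equation}\label{Fibre}
|\ip{w'}{\pi'(\psi_n)uv'}-y_n|\le A\,r'^{\,n}\|w'\|_b\|v'\|_b\,,
\end{equation}
with constants independent of $\pi'$.

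The space $(U_0x)[\Gamma]$ is $\psi$-stable. By Lemma \ref{Dim}, its dimension is at most a number $d$ independent of $\pi'$. Hence
\[\sum_{n\ge1}y_n\zeta^n=\frac{q(\zeta)}{\prod_{i=1}^d(1-\lambda_i\zeta)}\,,\qquad|\lambda_i|\le r\,,\quad\deg q\le d\,.\]
By (\ref{Fibre}), the terms $y_1,\dots,y_d$ are bounded by a fixed multiple of $\|w'\|_b\|v'\|_b$. The same is then true of the coefficients of $q$. Cauchy's estimate on $|\zeta|=1/r'$ gives $|y_n|\le A'r'^{\,n}\|w'\|_b\|v'\|_b$, again uniformly in $\pi'$. Integrating over $\pi'$, we obtain $x_n=O(r'^{\,n})$. This contradicts (\ref{Lower}).

\medskip
(4) $\Rightarrow$ (1). Fix a unit vector $e\in F$. For $g\in C_c^\infty(S^o)$ put
\[\omega(g)=\int g(s)\kappa_{e,e}(s)\,ds\,,\qquad\|g\|_\Pi=\sup_{\pi\in\Pi}\|\pi(g)\|\,.\]
Fix $h\in C_c^\infty(S^o)$ with $h\cdot e\ne0$. For $f\in C_c^\infty(S^o)$, let $g_n=h^\sharp*f^n*h$. We claim that
\begin{equation}\label{Growth}
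\limsup_{n\to\infty}|\omega(g_n)|^{1/n}\le\|f\|_\Pi\,.
\end{equation}

By Burnside's theorem and analyticity, some left $K_L$-finite $\varphi_0\in C_c^\infty(S_L^o)$ acts on $F$ as the orthogonal projection onto $\C e$. Define
\[\Psi_n=\varphi_0*\int g_n(s)\sum_{j\le k}\frac{Y(s)^j*\delta_{\ell(s)}*Z(s)^j}{j!^2}\,ds\,.\]
By Lemma \ref{Deep}, $\Psi_n$ lies in $\cD$ and is supported in $a_{n\epsilon}S_L$ for some $\epsilon>0$. Only the term $j=0$ acts on $F$, so $r(\Psi_n\mid F)=|\omega(g_n)|$.

We also have $\|\Psi_n\|\le B^n$ for a constant $B$. Indeed, in reducing $D_i*\Psi_n$ we can put all derivatives along $L$ on the fixed function $\varphi_0$. This costs a fixed power of $\|\Ad\ell(s)\|$. As $Y$ and $Z$ are bounded, that norm is comparable to $\|\Ad s\|$, which grows at most exponentially in $n$ on the support of $g_n$.

Fix $m$. Let $\lambda\ne0$ be an eigenvalue of $\Psi_n$ on $\cJ^k(\pi)$, where $\pi\in\Pi$. Since $\Psi_n$ commutes with $X^0$, there is an eigenvector $x$ which also satisfies $X^0x=\mu x$. If $\Re\mu\le-m$, then $|\lambda|\le(Be^{-m\epsilon})^n$ by Lemma \ref{Crude}.

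If $\Re\mu>-m$, then $T_\mu$ is a term of $T=T^j-T^{j-1}$ for some $0\le j\le m$, where $T^{-1}=0$. No other exponent in $T$ is congruent to $\mu$ modulo $\Z$. So Lemma \ref{Basic}(3) gives
\[T\pi(\varphi_0*g_n)x=\Psi_nx=\lambda x\,.\]
Hence $\pi(h)x$ is a nonzero vector in $\bH$, and it is a $\lambda$-eigenvector of
\[\bigl[\pi(h)\,T\,\pi(\varphi_0*h^\sharp)\bigr]\,\pi(f)^n\,.\]
By Lemma \ref{Basic}(2) with $l=1$ and $t=0$, the operator in brackets is bounded, with a bound $A_m$ independent of $\pi$. Thus $|\lambda|\le A_m\|f\|_\Pi^n$.

Condition (\ref{Hull}) now yields
\[|\omega(g_n)|\le\max\bigl\{A_m\|f\|_\Pi^n,\ (Be^{-m\epsilon})^n\bigr\}\,.\]
Since $m$ is arbitrary, (\ref{Growth}) follows.

Put $b_n=\omega(h^\sharp*(f^\sharp*f)^n*h)$. By (\ref{Kernel}) and the Schwarz inequality, $b_n^2\le b_0b_{2n}$. Hence $b_1/b_0\le(b_{2^j}/b_0)^{2^{-j}}$. We apply (\ref{Growth}) to $f^\sharp*f$, and note that $\|f^\sharp\|_\Pi=\|f\|_\Pi$ because $\Pi$ is $\tau$-invariant. This gives $b_1\le b_0\|f\|_\Pi^2$. So the function $\phi(s)=\ip{h\cdot e}{(\delta_s*h)\cdot e}$ satisfies
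\[\Bigl|\int f(s)\phi(s)\,ds\Bigr|\le\sqrt{b_0b_1}\le b_0\|f\|_\Pi\,,\qquad f\in C_c^\infty(S^o)\,.\]

By the Hahn-Banach theorem, this functional extends to the quotient of $C^*(G)$ defined by $\Pi$. A bounded functional on a $C^*$-algebra is a matrix coefficient. Hence $\phi(s)=\ip{v_2}{\pi_1(s)v_1}$ on $S$, for a unitary representation $\pi_1$ supported in $\Pi$.

Let $\pi=\pi_1\oplus(\pi_1\circ\tau)$, let $J$ exchange the two summands, and put $v=(v_1,v_2)/\sqrt2$. As $\phi(s^\sharp)=\overline{\phi(s)}$, we have
\[\ip{\pi(s)v}{J\pi(s')v}=\phi(s^\sharp s')=\ip{(\delta_s*h)\cdot e}{(\delta_{s'}*h)\cdot e}\,,\qquad s,s'\in S\,.\]
So the closed span $\bK_0$ of $\pi(S)v$ is positive, and $\bK\ne0$ embeds isometrically in $\bK_F$. By Lemma \ref{Recog}(2) and irreducibility, $\pi^c\simeq\rho_F$.\hfill$\Box$

\section{Representations of Finite Length}\label{Finite}

The representation constructed above is in general a direct integral. If instead $\pi$ is a given finite sum of irreducible unitary representations, with a given $J$, we can describe all of its duals. We define $\cJ(\pi)$ and $T_\mu$ summand by summand.

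For smooth $v,w$ we have $\ip{Jw}{\pi(a_t)v}=\overline{\ip{Jv}{\pi(a_t)w}}$. Comparing expansions gives $\ip{Jw}{T_\mu v}=\overline{\ip{Jv}{T_{\bar\mu}w}}$. By Lemma \ref{Basic}(4), the formula
\[[T_{\bar\mu}w,T_\mu v]:=\ip{Jw}{T_\mu v}\]
therefore defines a hermitian form on $\cJ(\pi)$, if we declare $\cJ_\nu\perp\cJ_\mu$ for $\nu\ne\bar\mu$. By Lemma \ref{Basic}(1), $[x,uy]=[u^\sharp x,y]$. We call a $\fg$-submodule $\cX$ {\em positive} if the form is positive semidefinite on it, and we write $\bar\cX$ for its quotient by the null vectors.

The module $\bar\cX$ is a sum of unitary modules $V(F)$. To see this, let $x\in\bar\cX$. By Lemma \ref{Dim}, $U(\fl)x$ has finite $K_L$-multiplicities, and the Casimir operator of $\fk^c$ satisfies a polynomial equation on it. This operator is symmetric, hence bounded, and it dominates the Casimir operator of $\fk_L$. So $U(\fl)x$ is finite-dimensional, and then so is $U(\fl+\fn)x$. It follows that the eigenvalues of $X^0$ on $U(\fg)x$ are bounded above and have finite multiplicity. Taking orthogonal complements splits $U(\fg)x$ into modules $V(F)$.

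\begin{Thm}[Identification Theorem]\label{Ident}
Let $\pi$ have finite length. The duals of $(\pi,J)$ are exactly the completions of the modules $\bar\cX$, where $\cX\subset\cJ(\pi)$ is positive. For a given $\cX$ one can take $\bK_0$ to be the closed span of $\pi(C_c^\infty(S^o))\cX$.
\end{Thm}

\begin{pf}
Let $\cX$ be positive, and let $x,y\in\cX$ have images $\bar x,\bar y$ in $\bar\cX$. For large $\Gamma$ we have $[y,P_\Gamma\pi(l)x]=\ip{\bar y}{l\bar x}$, since both sides are analytic on $L$ with the same derivatives at $1$. So Lemma \ref{Basic}(3) shows that $\ip{J\pi(f)x}{y}$ is the complex conjugate of $\int f\kappa_{\bar y,\bar x}$, for $f\in C_c^\infty(S^o)$. Taking $f=f_2^\sharp*f_1$ and using (\ref{Kernel}), we get
\[\ip{J\pi(f_1)x}{\pi(f_2)y}=\ip{f_1\cdot\bar x}{f_2\cdot\bar y}\,.\]
Thus $\bK_0$ is positive, and Lemma \ref{Recog}(2) identifies the dual.

Conversely, let $\bK_0$ be given. Let $\cX$ be the span of the $T_\mu v$ with $v\in\bD$ $K_L$-finite. It is a submodule. Let $E$ be the spectral measure of $d\tilde\pi(X^0)$. For $\Re\zeta>0$,
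\[\int_0^\infty e^{-\zeta t}\ip{Jv}{\pi(a_t)v}\,dt=\int\frac{\ip{\beta(v)}{dE(\mu)\beta(v)}}{\zeta-\mu}\,.\]
By the Basic Lemma, the left side is meromorphic on $\C$, with residue $\ip{Jv}{T_\mu v}$ at $\mu$. By Stieltjes inversion the measure is carried by the poles, and by polarization
\[[T_{\bar\mu}w,T_\mu v]=\ip{\beta(w)}{E(\{\mu\})\beta(v)}\,.\]
So $\cX$ is positive, and $T_\mu v\mapsto E(\{\mu\})\beta(v)$ is an isometry of $\bar\cX$ onto a dense subspace of $\bK$.

The element $\exp2\pi iX^0$ is central in $G^c$. Hence $E(\{\mu\})$ is the product of a projection commuting with $\pi^c$ and the mean of $e^{-it\mu}\pi^c(\exp itX^0)$ over $[0,2\pi]$. It therefore preserves smooth vectors, and $uE(\{\mu\})=E(\{\mu+j\})u$ for $u$ of degree $j$. By Lemma \ref{Recog}(1), our isometry is a $\fg$-map. As the vectors of $\bar\cX$ are analytic, it extends to an equivalence of representations of $G^c$.
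\end{pf}

\begin{Rem}{\rm
For a scalar complementary series, let $\cX$ be generated by the Dirac distribution at the base point of the flag manifold. Then $\bK_0$ is the subspace used in \cite{JO98}. More generally, let $F\subset\cJ^0(\pi)$ be an irreducible finite-dimensional submodule on which the form is nonzero, and let $\cX=U(\fg)F$. Then $\cX$ is positive for $J$ or for $-J$ if and only if $V(F)$ is unitary, and the dual is $\rho_F$. This applies to vector-valued complementary series.}
\end{Rem}

\section{Examples Where the Whole Unitary Range Occurs}

From now on $C$ is the minimal cone, as in \cite{JO98}, and $\Pi=\widehat G$. We verify (\ref{Hull}) with the following maximum principle.

\begin{Lemma}\label{Max}
Let $B(\zeta)$, $\Re\zeta\ge0$, be matrices of a fixed size $d$. Assume that each function $\Tr B(\zeta)^j$ is continuous, holomorphic for $\Re\zeta>0$, and of polynomial growth. Then the spectral radius of $B(\zeta)$ is at most its supremum $r$ on the imaginary axis.
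\end{Lemma}

\begin{pf}
The Phragm\'en-Lindel\"of theorem gives $|\Tr B(\zeta)^j|\le d\,r^j$. The spectral radius is $\limsup_j|\Tr B(\zeta)^j|^{1/j}$.
\end{pf}

Let $M=Z_K(\fa_q)$, $\delta\in\widehat M$ and $\nu\in\fa_{q,\C}^*$. Let $I(\delta,\nu)$ be the principal series, normalized so that it is unitary for imaginary $\nu$. The Dirac distributions at the base point are $N_{\min}$-fixed and transform by $\delta\otimes e^{\nu-\rho}$. Their $K_L$-finite averages over $K_L$ form a principal series $I_L(\delta,\nu)$ of $L$, which is annihilated by $\fn$. We note three properties.
\begin{itemize}
\item[P1)] If $I(\delta,\nu)$ is unitarizable, then $I_L(\delta,\nu)\subset\cJ^0(I(\delta,\nu))$.
\item[P2)] $F$ is a quotient of $I_L(\delta,\nu)$ if $\nu=\xi_F|_{\fa_q}$ and $\delta$ contains the $(M\cap L)$-module of highest restricted weight vectors of $F$.
\item[P3)] Each $\psi\in\cD$ acts on $I_L(\delta,\nu)$ through a finite matrix which is entire in $\nu$. This matrix is bounded on every translate of $\{\nu\mid\Re\nu\le0\mbox{ on }\fc\}$.
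\end{itemize}
For (P3), observe that $\nu$ enters only through the factors $a(lk)^{\nu-\rho}$ of the Iwasawa decomposition, with $l\in S_L$ and $k\in K_L$. By (F3), $\log a(lk)\in\fc$.

Let $\gamma$ be the highest restricted root. Its multiplicity is one for $\mathfrak{sl}(n,\R)$, for $\mathfrak{so}(p,q)$ with $p,q\ge2$, for $\mathfrak e_{6(6)}$ and $\mathfrak e_{7(7)}$, and for all algebras of Cayley type. In these cases $\gamma$ is also the highest root of $\fg_\C$.

\begin{Thm}\label{Generic}
Assume that $\dim\fg_\gamma=1$. Then the following hold:
\begin{enumerate}
\item If $\xi_F(\gamma^\vee)\le1$, then $\rho_F$ is a dual.
\item If $\Lambda-\gamma$ is dominant for $\fl_\C$, then $\rho_F$ is a dual whenever $V(F)$ is unitary.
\end{enumerate}
\end{Thm}

\begin{pf}
(1) Let $\delta,\nu$ be as in (P2), and put $y=\nu(\gamma^\vee)$. We have $\nu(\alpha^\vee)\ge1$ for $\alpha\in\Delta_0^+$. Every root in $\Delta_+$ is $\gamma$ minus a sum of such roots. So if $y\le0$, then $\nu\le0$ on $\fc$. Lemma \ref{Max}, applied to $I_L(\delta,\zeta\nu)$ at $\zeta=1$, gives (\ref{Hull}) with $k=0$.

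Let $0<y<1$, and write $\nu=\frac y2\gamma+\nu_0$. Then $\nu_0(\gamma^\vee)=0$. For $\alpha\in\Delta_0^+$ we have $\gamma(\alpha^\vee)\le2$, so $\nu_0(\alpha^\vee)>0$. Hence $\nu_0(\alpha^\vee)<0$ for $\alpha\in\Delta_+\setminus\{\gamma\}$. We apply Lemma \ref{Max} to $I_L(\delta,\frac y2\gamma+\zeta\nu_0)$. It remains to show that $\delta$ can be chosen so that $I(\delta,\frac y2\gamma+it\nu_0)$ is unitarizable for real $t\ne0$.

The element $m_\gamma=\exp\pi i\gamma^\vee$ is central in $M$. The fundamental weight of the simple root in $\fn_\C$ defines a real character of $Z_G(X^0)$. This character is positive on $L$ and equals $-1$ at $m_\gamma$. Twisting $\delta$ by its sign if necessary, we may assume that $\delta(m_\gamma)=1$.

Then $\delta$ extends to a unitary representation of the Levi subgroup with roots $\pm\gamma$, trivial on its $\SL(2,\R)$. Tensor this with the complementary series of parameter $y$ and with $e^{it\nu_0}$, and induce to $G$. The result is unitary and has the same character as $I(\delta,\frac y2\gamma+it\nu_0)$. No root with nonzero restriction to $\fa_q$ is integral on this parameter. By \cite[Thm.~1.1]{SV80} the principal series is therefore irreducible, and so it is unitarizable.

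The case $y=1$ follows by twisting $F$ with characters of $L$ and passing to the limit in (\ref{Hull}).

(2) If $\Lambda-\gamma$ is dominant, it is a highest weight in $\bn_\C\otimes F$ \cite{PRV67}. Unitarity then implies $\|\xi_F-\gamma\|\ge\|\xi_F\|$, by Parthasarathy's inequality \cite[\S3]{EHW83}. This says that $\xi_F(\gamma^\vee)\le1$.
\end{pf}

The next theorem includes the singular representations. Its proof uses (\ref{Hull}) with $k>0$.

\begin{Thm}\label{Supq}
Let $G=\SL(p+q,\R)$ and $H=\SO_o(p,q)$. Then every unitary highest weight representation of $\SU(p,q)$ is a dual.
\end{Thm}

\begin{pf}
Write $x=(x',x'')\in\R^p\times\R^q$. The elements $\diag(A,B)$ of $S_L$ satisfy $\|A^{-1}\|\le1$ and $\|B\|\le1$. The natural action of $\fg$ on
\[\cF=\C[x',\partial/\partial x'']\,\delta(x'')\]
is the harmonic representation of $\mathfrak{su}(p,q)$. Its irreducible summands are the ladder modules $\cF_d$, $d\in\Z$, where $d$ is the degree in $x'$ minus the order in $\partial/\partial x''$ \cite{KV78}. We show first that these are duals.

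Let $d\ge(q-p)/2$ and $k=\max(0,-d)$. For $\zeta\in\C$, let $\cV_\zeta$ be the space of $K_L$-finite distributions on $\R^{p+q}\setminus\{0\}$ of the form
\[\sum_{|\alpha|=k}\phi_\alpha(x')\,\partial^\alpha\delta(x'')\,,\qquad\phi_\alpha\mbox{ smooth and homogeneous of degree }\zeta+k\,.\]
This is a $\cD$-module annihilated by $\fn^{k+1}$. The lowest $K^c$-type of $\cF_d$ is a submodule of $\cV_d$.

The elements of $\cV_\zeta$ are homogeneous of degree $\zeta-q$. If $\Re\zeta=(q-p)/2$, they are therefore distribution vectors of a unitary representation of finite length on $L^2(S^{p+q-1})$. So $\cV_\zeta$ is then contained in the space $\cJ^k$ of that representation.

Restriction of the $\phi_\alpha$ to $|x'|=1$ identifies all the $\cV_\zeta$ with one space. On it $U_0$ acts polynomially in $\zeta$. The action of $S_L$ depends on $\zeta$ only through the factor $|A^{-1}x'|^\zeta$, where $|A^{-1}x'|\le1$. Lemma \ref{Max}, on the half-plane $\Re\zeta\ge(q-p)/2$, now gives (\ref{Hull}) for $\cF_d$.

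If $d\le(q-p)/2$, we first apply the Fourier transform. It replaces the action on $\R^{p+q}$ by the contragredient one. The same argument applies, with $(p,q,d,A^{-1})$ replaced by $(q,p,-d,B^t)$.

A tensor product of reflection positive representations is reflection positive, and its dual is the tensor product of the duals. By Theorem \ref{Main}(2), every irreducible summand of a tensor power of $\cF$ is thus a dual. Every unitary highest weight representation of $\SU(p,q)$ is such a summand. This is the Kashiwara-Vergne conjecture, proved in \cite{Ja80,EP81}.
\end{pf}

\section{The Group $\SL(n+1,\C)$}

Let $G=\SL(n+1,\C)$ and $H=\SU(1,n)$, with $n\ge2$. Then $G^c=\tilde H\times\tilde H$ and $L\simeq\GL(n,\C)$. We number the coordinates $0,\dots,n$. The cone $\fc$ consists of the real traceless $\diag(x_0,\dots,x_n)$ with $x_1,\dots,x_n\le0$.

For $z\in\C^n$, let $I(z)$ and $I_L(z)$ be the principal series belonging to the character
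\[\diag(t_0,\dots,t_n)\mapsto\frac{t_0}{|t_0|}\prod_{j=1}^n|t_j|^{-2z_j}\,.\]
The infinitesimal character of $I(z)$ is the pair
\[\mu=(\tfrac12,-z_1,\dots,-z_n)\,,\qquad\mu'=(-\tfrac12,-z_1,\dots,-z_n)\,,\]
each taken modulo $(1,\dots,1)$. Assume that $z$ is real and that
\begin{equation}\label{Family}
z_{j+1}-z_j\in\{2,3,\dots\}\,,\qquad z_n<\tfrac12\,.
\end{equation}
Let $F_z$ be the $L$-module with $\xi_{F_z}=(\mu,\mu')$. Since $\mu_0-\mu_n<1$ and $\mu_0'-\mu_n'<1$, the module $V(F_z)$ is unitary \cite{EHW83}. The unitary range ends at $z_n=\frac12$, and we do not treat this endpoint.

\begin{Thm}\label{Complex}
Assume {\rm(\ref{Family})}. Then $\rho_{F_z}$ is a dual if and only if
\begin{equation}\label{Prod}
\prod_{j=1}^n\bigl|z_j+\tfrac12\bigr|\le\prod_{j=1}^n\bigl|z_j-\tfrac12\bigr|\,.
\end{equation}
For $n=2$ and $k=z_2-z_1$, this means $z_2\le\frac12\bigl(k-\sqrt{k^2-1}\bigr)$.
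\end{Thm}

Let $\Sigma$ be the set of $z\in\C^n$ such that $|\Re z_j|\le\frac12$ for all $j$, and $-\bar z$ is a permutation of $z$. Let $\delta$ be the character $\diag(a,B)\mapsto a/|a|$ of $L$. It occurs once as a $K_L$-type in $I_L(z)$ and in $F_z$.

The functions $\varphi\in C_c^\infty(L)$ with $\varphi(k_1lk_2)=\overline{\delta(k_1k_2)}\varphi(l)$ will be called {\em $\delta$-spherical}. They form a commutative algebra, which acts on this $K_L$-type by $\hat\varphi(z)=\int\varphi\,\Phi_z$. The $\Phi_z$ exhaust the spherical functions of type $\delta$. For $X=\diag(x_0,\dots,x_n)$ they are given by \cite[Chap.~IV, \S5]{He84}
\begin{equation}\label{Sph}
\Phi_z(\exp X)={\rm const}\cdot e^{-(n+1)x_0}\,\frac{\det(e^{-2x_iz_j})_{1\le i,j\le n}}{\prod_{1\le i<j\le n}(z_i-z_j)\sinh(x_i-x_j)}\,.
\end{equation}

We use the unitary dual of $\GL(n+1,\C)$ \cite{Vo86}. It consists of the representations unitarily induced from unitary characters of blocks $\GL(m,\C)$ and from unitary twists of Stein's complementary series of blocks $\GL(2m,\C)$. All of these are irreducible. Stein's series is induced from $|\det|^{2\alpha}\otimes|\det|^{-2\alpha}$, where $0<\alpha<\frac12$. The restrictions to $G$ are irreducible and exhaust $\widehat G$.

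\begin{Lemma}\label{Spec}
Put $Q(z)=\prod_{i\ne j}(\mu_i-\mu_j-1)$. Let $\pi\in\widehat G$, and let $\varphi$ be $\delta$-spherical. Every nonzero eigenvalue of $\varphi$ on $\cJ^0(\pi)$ has the form $\hat\varphi(z)$, where $z\in\Sigma$ or $Q(z)=0$.
\end{Lemma}

\begin{pf}
By commutativity and Lemma \ref{Dim}, we can choose the eigenvector $x\in\cJ^0[\delta]$ so that $P_\delta\pi(l)x=\Phi_z(l)x$ for some $z$. Then $\pi$ has the infinitesimal character $(\mu,\mu')$.

As $\pi$ is unitary, $\mu'$ is a permutation of $-\bar\mu+(b,\dots,b)$ for some $b$. Summing the entries shows that $b$ is real. Now sum $\Re(\,\cdot-b/2)^2$ over the entries on both sides. The terms containing the $z_j$ cancel, and $(b+1)^2=(b-1)^2$ remains. So $b=0$, and $-\bar z$ is a permutation of $z$.

Assume that $Q(z)\ne0$. Then no two entries of $\mu$ differ by $1$, so all blocks of $\pi$ have $m=1$. Thus $\pi$ is a principal series. The modulus of its inducing character is $\prod|t_i|^{2\alpha_i}$, where the $\alpha_i\in(-\frac12,\frac12)$ are symmetric about $0$. Let $x_0>\dots>x_n$. The usual majorization by a positive spherical function shows that smooth matrix coefficients of $\pi$ at $\exp tX$ are bounded by a polynomial in $t$ times
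\[\exp t\Bigl(2\max\sum_i\alpha_ix_i-\rho(X)\Bigr)\,.\]
Here the maximum is over all orderings of the $\alpha_i$. By Lemma \ref{Basic}(2) and (4), with $m$ large, the same bound holds for $\Phi_z(\exp tX)$.

For generic $X$, distinct orderings of $z$ give distinct exponentials in (\ref{Sph}). Each has a nonzero coefficient, which is a polynomial in $t$ if some $z_j$ coincide. Hence, for every ordering of $z$,
\[-\sum_{j\ge1}x_j\Re z_j\le\max\sum_i\alpha_ix_i\,.\]
Let $X$ tend to $\frac1{n+1}\diag(1,\dots,1,-n)$. Since $\sum\Re z_j=\sum\alpha_i=0$, we get $\Re z_j\le\max_i|\alpha_i|<\frac12$ for all $j$. Thus $z\in\Sigma$.
\end{pf}

\noindent{\it Proof of Theorem \ref{Complex}\/}: Suppose first that (\ref{Prod}) fails at a point $z^0$ satisfying (\ref{Family}). Then $0<z^0_n<\frac12$. So $\mu_0-\mu_j$ and $\mu_0'-\mu_j'$ are not integers for $j\ge1$, and therefore $k(F_{z^0})=0$.

Choose $a>\frac12$ so close to $\frac12$ that the function
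\[\Theta(z)=\prod_j\frac{a+z_j}{a-z_j}\]
satisfies $|\Theta(z^0)|>1$. On $\Sigma$ we have $|\Theta|=1$. Each factor of $\Theta$ is the integral of $e^{sz_j}$ against the measure $2ae^{-as}ds-\delta_0$ on $[0,\infty)$. Cut this measure off at a large $s$, and convolve it with an approximate identity supported in $s>0$. This gives an $f\in C_c^\infty((0,\infty))$ such that $\Theta_1(z)=\prod_j\int f(s)e^{sz_j}ds$ satisfies
\[\sup_\Sigma|\Theta_1|<|\Theta_1(z^0)|\,.\]

We have $\Theta_1=\hat\varphi$ for a $\delta$-spherical $\varphi$ supported in $S_L^o$. Indeed, by (\ref{Sph}) and integration in polar coordinates, we can take
\[\varphi(\exp X)={\rm const}\cdot\frac{e^{(n+1)x_0}}{\prod_{1\le i<j}\sinh(x_i-x_j)}\prod_{1\le i<j}(\partial_i-\partial_j)\prod_{j\ge1}f(-2x_j)\,,\]
which is smooth and symmetric in $x_1,\dots,x_n$.

The polynomial $Q$ is symmetric, so it comes from $Z(\fl)$. Hence $Q\Theta_1^j$ is the transform of a $\delta$-spherical $\psi_j\in\cD$. The function $Q\Theta_1$ is bounded on $\Sigma$, and $Q(z^0)\ne0$. So for large $j$ we have $\sup_\Sigma|\hat\psi_j|<|\hat\psi_j(z^0)|$. By Lemma \ref{Spec}, $\psi_j$ violates (\ref{Hull}) with $k=0$. Thus $\rho_{F_{z^0}}$ is not a dual.

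\medskip
Suppose now that (\ref{Prod}) holds. We construct an analytic disc through $z$ with boundary in $\Sigma$, using a pencil of polynomials as in the Hermite-Biehler theorem. Put $P(s)=\prod_j(s-z_j)$. We claim that
\begin{equation}\label{HB}
|P(-s)|<|P(s)|\qquad\mbox{for }\Re s>\tfrac12\,.
\end{equation}
If $z_n\le0$, this is seen factor by factor. Let $0<z_n<\frac12$. For $s=\frac12+it$ we have
\[g(t):=\log\Bigl|\frac{P(-s)}{P(s)}\Bigr|=\sum_j\int_{|z_j-1/2|}^{|z_j+1/2|}\frac{u^2}{u^2+t^2}\,\frac{du}u\,.\]
The interval for $j=n$ is positively oriented and lies in $(0,1)$. The others are negatively oriented and lie in $(1,\infty)$. As $u^2/(u^2+t^2)$ increases with $u$, we get $g(t)\le g(0)/(1+t^2)$. By (\ref{Prod}), $g(0)\le0$. The function $P(-s)/P(s)$ is bounded and holomorphic for $\Re s\ge\frac12$, and it is not constant. So (\ref{HB}) follows from the maximum principle.

For $\Re\zeta\ge0$, let $z(\zeta)$ be the zeros of the monic polynomial
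\[\tfrac12(1+\zeta)P(s)+\tfrac12(1-\zeta)(-1)^nP(-s)\,.\]
Then $z(1)=z$. Since $|1-\zeta|\le|1+\zeta|$, the inequality (\ref{HB}) gives $\Re z_j(\zeta)\le\frac12$. For imaginary $\zeta$ the zeros are symmetric under $s\mapsto-\bar s$, so $z(\zeta)\in\Sigma$.

Let $\psi\in\cD$. The traces of its powers on $I_L(z')$ are symmetric entire functions of $z'$. By (P3) they are bounded where all $\Re z_j'\le\frac12$. At $z'=z(\zeta)$ they are therefore bounded holomorphic functions of $\zeta$. By (P2) and Lemma \ref{Max},
\[r(\psi\mid F_z)\le\sup_{z'\in\Sigma}r\bigl(\psi\mid I_L(z')\bigr)\,.\]
The points with all $|\Re z_j'|<\frac12$ are dense in $\Sigma$, and for them $I(z')$ is irreducible and unitarizable. By (P1), condition (\ref{Hull}) holds with $k=0$. So $\rho_{F_z}$ is a dual.

For $n=2$ and $z_2>0$, the inequality (\ref{Prod}) reads $z_2(k-z_2)\le\frac14$. This gives the last statement.\hfill$\Box$

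\begin{thebibliography}{MOO17}
\small
\bibitem[Ar69]{Ar69} W.~Arveson, Subalgebras of $C^*$-algebras, {\em Acta Math.} 123 (1969).
\bibitem[CM82]{CM82} W.~Casselman and D.~Mili\v ci\'c, Asymptotic behavior of matrix coefficients of admissible representations, {\em Duke Math. J.} 49 (1982).
\bibitem[DKS22]{DKS22} P.~Delorme, B.~Kr\"otz and S.~Souaifi, The constant term of tempered functions on a real spherical space, {\em Int. Math. Res. Not.} (2022).
\bibitem[En83]{En83} T.~Enright, Unitary representations for two real forms of a semisimple Lie algebra: a theory of comparison, Lecture Notes in Math. 1024, Springer, 1983.
\bibitem[EHW83]{EHW83} T.~Enright, R.~Howe and N.~Wallach, A classification of unitary highest weight modules, Progr. Math. 40, Birkh\"auser, 1983.
\bibitem[EP81]{EP81} T.~Enright and R.~Parthasarathy, A proof of a conjecture of Kashiwara and Vergne, Lecture Notes in Math. 880, Springer, 1981.
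\bibitem[Go69]{Go69} R.~Goodman, Analytic and entire vectors for representations of Lie groups, {\em Trans. Amer. Math. Soc.} 143 (1969).
\bibitem[HS83]{HS83} H.~Hecht and W.~Schmid, Characters, asymptotics and $\fn$-homology of Harish-Chandra modules, {\em Acta Math.} 151 (1983).
\bibitem[He84]{He84} S.~Helgason, {\em Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem[H\'O97]{HO97} J.~Hilgert and G.~\'Olafsson, {\em Causal Symmetric Spaces}, Academic Press, 1997.
\bibitem[Ja80]{Ja80} H.~P.~Jakobsen, On singular holomorphic representations, {\em Invent. Math.} 62 (1980).
\bibitem[J\'O98]{JO98} P.~Jorgensen and G.~\'Olafsson, Unitary representations of Lie groups with reflection symmetry, {\em J. Funct. Anal.} 158 (1998); arXiv:funct-an/9707001.
\bibitem[J\'O00]{JO00} P.~Jorgensen and G.~\'Olafsson, Unitary representations and Osterwalder-Schrader duality, Proc. Sympos. Pure Math. 68, 2000.
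\bibitem[KV78]{KV78} M.~Kashiwara and M.~Vergne, On the Segal-Shale-Weil representations and harmonic polynomials, {\em Invent. Math.} 44 (1978).
\bibitem[Ko75]{Ko75} B.~Kostant, On the tensor product of a finite and an infinite dimensional representation, {\em J. Funct. Anal.} 20 (1975).
\bibitem[LM75]{LM75} M.~L\"uscher and G.~Mack, Global conformal invariance in quantum field theory, {\em Comm. Math. Phys.} 41 (1975).
\bibitem[M\'O\O17]{MOO17} J.~M\"ollers, G.~\'Olafsson and B.~{\O}rsted, The Berezin form on symmetric $R$-spaces and reflection positivity, arXiv:1705.00874.
\bibitem[Ne94]{Ne94} K.-H.~Neeb, A convexity theorem for semisimple symmetric spaces, {\em Pacific J. Math.} 162 (1994).
\bibitem[Ne00]{Ne00} K.-H.~Neeb, {\em Holomorphy and Convexity in Lie Theory}, de Gruyter, 2000.
\bibitem[N\'O14]{NO14} K.-H.~Neeb and G.~\'Olafsson, Reflection positivity and conformal symmetry, {\em J. Funct. Anal.} 266 (2014).
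\bibitem[N\'O15]{NO15} K.-H.~Neeb and G.~\'Olafsson, Reflection positive one-parameter groups and dilations, {\em Complex Anal. Oper. Theory} 9 (2015).
\bibitem[N\'O18]{NO18} K.-H.~Neeb and G.~\'Olafsson, {\em Reflection Positivity: A Representation Theoretic Perspective}, Springer, 2018.
\bibitem[N\O\'O20]{NOO20} K.-H.~Neeb, B.~{\O}rsted and G.~\'Olafsson, Standard subspaces of Hilbert spaces of holomorphic functions on tube domains, arXiv:2007.14797.
\bibitem[PRV67]{PRV67} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras, {\em Ann. of Math.} 85 (1967).
\bibitem[Sch86]{Sch86} R.~Schrader, Reflection positivity for the complementary series of $\SL(2n,\C)$, {\em Publ. Res. Inst. Math. Sci.} 22 (1986).
\bibitem[SV80]{SV80} B.~Speh and D.~Vogan, Reducibility of generalized principal series representations, {\em Acta Math.} 145 (1980).
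\bibitem[Vo86]{Vo86} D.~Vogan, The unitary dual of $\GL(n)$ over an archimedean field, {\em Invent. Math.} 83 (1986).
\bibitem[Wa88]{Wa88} N.~Wallach, {\em Real Reductive Groups I}, Academic Press, 1988.
\bibitem[Wa92]{Wa92} N.~Wallach, {\em Real Reductive Groups II}, Academic Press, 1992.
\bibitem[YD19]{YD19} A.~Yom Din, Second adjointness for tempered admissible representations of a real group, arXiv:1903.00582.
\end{thebibliography}
\end{document}
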